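# The pushed-to-pulled transition as a pole–zero cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avery, Holzer and Scheel proved that, in general parabolic–elliptic systems, pushed fronts bifurcate from pulled fronts with a quadratic speed correction, and that the pulled front loses stability exactly when its leading edge loses monotonicity. We give a short proof of their existence and stability theorems. The Laplace transform of the front has two poles near the critical decay rate, and at the transition one simple zero cancels one of them. Both the pushed front and the unstable eigenvalue are found from the single scalar equation saying that this cancellation persists. The proof does not need the transversality assumption of the original theorems.

## 1. Introduction

**Previous results.** The transition between pulled and pushed fronts is classical for scalar second-order equations [9]. For equations with a comparison principle it is studied in [1, 15]. The general result, with no comparison principle, is due to Avery, Holzer and Scheel [2, Theorems 1 and 2]. Theirs is the only proof I know in this generality. The application [3] and the review [4] use the same method.

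That proof uses three far-field/core ansätze, one each for pulled fronts, pushed fronts and eigenfunctions, in a space where the linearization has Fredholm index −1. The spatial eigenvalues and eigenvectors are expanded in $\sqrt\lambda$ by Lyapunov–Schmidt reduction and a Newton polygon. Four derivatives are then computed by projection onto the cokernel and compared. An argument from [12] shows that the eigenfunction ansatz misses no eigenvalue.

**What is new.** We prove both theorems without these steps. We work in the space where the index is +1, in which fronts and candidate eigenfunctions exist for all nearby parameters by the implicit function theorem. Their tails are read off afterwards.

The idea is visible for $q''+cq'+f(q)=0$. With $N(u)=f(u)-f'(0)u$, the two-sided Laplace transform of the front is
$$
\hat q(z)=-\frac{\widehat{N(q)}(z)}{z^2+cz+f'(0)} .
$$
At the transition the denominator has a double zero, but the tail is a pure exponential, so $\hat q$ has only a simple pole. Hence the numerator has a simple zero $\zeta$, and simple zeros persist. Everything follows from the position of $\zeta$.

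There are two by-products. The transversality assumption $\alpha'(0)\ne0$ of [2] can be dropped. Also, a single lemma gives the spectrum near the origin at every nearby speed, so the pulled and pushed cases need no separate treatment.

Reading tails from the Laplace transform is a classical technique [6, 7]. Exponential moments of the nonlinearity appear for pulled fronts in [5, 8]. The robustness of fronts in the index +1 space is noted in the introduction of [2]. The contribution here is the reduction of the whole bifurcation, including its spectral part, to the zero $\zeta$.

## 2. Setting and statement

Consider
$$
Mu_t=P(\partial_x)u+f(u;\mu),\qquad u\in\mathbb R^n,\qquad P(z)=\sum_{j=1}^{2m}P_jz^j ,
$$
where $M=\operatorname{diag}(1,\dots,1,0,\dots,0)$ and $f(0;\mu)=f(u_-;\mu)=0$. Of the ellipticity assumed in [2], we use only that $P_{2m}$ is invertible.

Fix $2\le r\le\infty$ and assume that $\partial_u^i\partial_\mu^jf$ is continuous for $i,j\le r$. *Smooth* will mean $C^r$. This covers $C^\infty$ nonlinearities, and also those that are only $C^2$ in $u$ (see Remark 2).

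A front with speed $c$ is a solution of
$$
P(\partial_x)q+cMq'+f(q;\mu)=0,\qquad q(-\infty)=u_-,\quad q(+\infty)=0. \tag{1}
$$
Its linearization is $B=P(\partial_x)+cM\partial_x+f_u(q;\mu)$. For $p=(\lambda,c,\mu)\in\mathbb C\times\mathbb R^2$ put
$$
A(z,p)=P(z)+(cz-\lambda)M+f_u(0;\mu),\qquad d(z,p)=\det A(z,p).
$$
Let $\omega_s>0$ be a $C^\infty$ weight equal to $1$ for $x\le-1$ and to $e^{-sx}$ for $x\ge1$. Write $H^k_s=\{u:\omega_su\in H^k\}$ and $L^2_s=H^0_s$. We assume the hypotheses of [2].

**(H1)** There are $\nu_0<0$ and $p_0=(0,c_0,0)$ such that $d=d_z=0$ and $d_{zz}d_\lambda<0$ at $(\nu_0,p_0)$. We put $D=-d_{zz}/(2d_\lambda)>0$, evaluated at this point.

**(H2)** At $(c,\mu)=(c_0,0)$ there is a front $q_0$ such that, for some $\eta>0$ and $0\neq u_*\in\ker A(\nu_0,p_0)$,
$$
q_0=u_-+O(e^{\eta x})\quad(x\to-\infty),\qquad q_0=u_*e^{\nu_0x}+O(e^{(\nu_0-\eta)x})\quad(x\to+\infty).
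$$

**(H3)** For all small $\varepsilon>0$, the linearization $B_0:H^{2m}_s\to L^2_s$ at $q_0$ is Fredholm of index $\pm1$ for $s=\nu_0\pm\varepsilon$. For $s=\nu_0+\varepsilon$ its kernel is spanned by $q_0'$.

Fix a real linear form $\ell$ with $\ell u_*=1$. Step 1 below constructs the following smooth objects from (H1):

- the double root $(\lambda_{\rm dr},\nu_{\rm dr})(c,\mu)$, which solves $d=d_z=0$;
- the linear speed $c_{\rm lin}(\mu)$, at which $\lambda_{\rm dr}=0$, and the rate $\nu_{\rm lin}(\mu)=\nu_{\rm dr}(c_{\rm lin}(\mu),\mu)$;
- a Jordan chain $u_0(\mu),u_1(\mu)$ of $A$ at $\nu_{\rm lin}(\mu)$, with $u_0(0)=u_*$.

As in [2], the spectrum of a front refers to $B-\lambda M:H^{2m}_s\to L^2_s$ with $s=\nu_{\rm dr}(c,\mu)$, and is restricted to $|\lambda|\le\delta$. The set $\Sigma^{\rm ess}$ consists of those $\lambda$ for which this operator is not Fredholm of index $0$. The set $\Sigma^{\rm pt}$ consists of those for which it is Fredholm of index $0$ but not invertible.

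**Theorem.** *Assume (H1)–(H3). For every sufficiently small $\delta>0$, the following hold for all sufficiently small $|\mu|$.*

**(a)** *There are fronts $q_{\rm pl}(\cdot;\mu)$ and $q_{\rm ps}(\cdot;\mu)$ with smooth speeds $c_{\rm lin}(\mu)$ and $c_{\rm ps}(\mu)$. They are continuous in $\mu$ in $C^{2m}_{\rm loc}$, equal $q_0$ at $\mu=0$, and are $u_-+O(e^{\delta x})$ as $x\to-\infty$. As $x\to+\infty$,*
$$
\begin{aligned}
q_{\rm pl}&=\big[\alpha\,(u_0x+u_1)+\beta u_0\big]e^{\nu_{\rm lin}x}+O(e^{(\nu_0-\delta)x}),\\
q_{\rm ps}&=a\,u_{\rm ps}\,e^{\nu_{\rm ps}x}+O(e^{(\nu_0-\delta)x}).
\end{aligned}
$$
*Here $\alpha,\beta,a,\nu_{\rm ps},u_{\rm ps}$ are real and smooth in $\mu$, with values $0,1,1,\nu_0,u_*$ at $\mu=0$.*

**(b)** $c_{\rm ps}(\mu)-c_{\rm lin}(\mu)=\big(D/|\nu_0|+O(\mu)\big)\,\alpha(\mu)^2$.

**(c)** *$0\in\Sigma^{\rm ess}_{\rm pl}\subset\{\operatorname{Re}\lambda\le0\}$, and $\max\operatorname{Re}\Sigma^{\rm ess}_{\rm ps}=-(D+O(\mu))\,\alpha(\mu)^2$.*

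**(d)** *If $\alpha(\mu)\ge0$, then $\Sigma^{\rm pt}_{\rm pl}=\Sigma^{\rm pt}_{\rm ps}=\emptyset$. If $\alpha(\mu)<0$, then $\Sigma^{\rm pt}_{\rm ps}=\{0\}$ and $\Sigma^{\rm pt}_{\rm pl}=\{\lambda(\mu)\}$, where $\lambda(\mu)=(D+O(\mu))\,\alpha(\mu)^2>0$.*

**(e)** *There is $x_0$, independent of $\mu$, such that $\ell q_{\rm pl}$ is monotone on $[x_0,\infty)$ if and only if $\alpha(\mu)\ge0$.*

Suppose $\alpha'(0)\ne0$. Then $\alpha(\mu)=\alpha'(0)\mu+O(\mu^2)$ has the sign of $\alpha'(0)\mu$, and (b) becomes
$$
c_{\rm ps}=c_{\rm lin}+c_2\mu^2+O(\mu^3),\qquad c_2=\frac{d_{zz}}{2d_\lambda\nu_0}\,\alpha'(0)^2>0 .
$$
Thus (a)–(b) give Theorem 1 of [2], and (c)–(e) give Theorem 2 of [2].

Apart from textbook analysis we use one result, the standard index formula, on which [2] also relies.

**Index formula** (Palmer [10, 11]; see [13, 14] for the $L^2$ setting). *Let $V(x)$ be a continuous matrix function with limits $V_\pm$ at $\pm\infty$, and put $d_\pm(z)=\det(P(z)+czM+V_\pm)$. Then $P(\partial_x)+cM\partial_x+V:H^{2m}_s\to L^2_s$ is Fredholm if and only if $d_-$ has no zero on $\operatorname{Re}z=0$ and $d_+$ has none on $\operatorname{Re}z=s$. In that case, counting multiplicities, its index is*
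$$
\#\{\text{zeros of }d_-\text{ with }\operatorname{Re}z>0\}-\#\{\text{zeros of }d_+\text{ with }\operatorname{Re}z>s\}.
$$

## 3. Proof

Throughout, $p$ is close to $p_0$. That is, $|\lambda|\le\delta$ with $\delta$ small, and $(c,\mu)$ lies in a small neighbourhood of $(c_0,0)$ that may depend on $\delta$.

### Step 1. The dispersion relation

Since $d_\lambda\ne0$, near $(\nu_0,p_0)$ the equation $d=0$ is equivalent to $\lambda=\Lambda(z,c,\mu)$. The function $\Lambda$ is holomorphic in $z$ and real for real $z$. At the base point, $\Lambda=\Lambda_z=0$ and $\Lambda_{zz}=2D$. So $\Lambda$ has a unique nearby critical point $\nu_{\rm dr}(c,\mu)$, which is real. Let $\lambda_{\rm dr}(c,\mu)$ be the critical value. By Taylor's formula,
$$
d(z,p)=0\iff\lambda-\lambda_{\rm dr}=\kappa(z,c,\mu)\,(z-\nu_{\rm dr})^2, \tag{2}
$$
where $\kappa$ is smooth, holomorphic in $z$, and equal to $D$ at the base point.

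The matrix $A$ depends on $(\lambda,c)$ only through $cz-\lambda$. Hence $\Lambda_c=z$ and
$$
\partial_c\lambda_{\rm dr}=\nu_{\rm dr}<0. \tag{3}
$$
In particular, $\lambda_{\rm dr}=0$ defines a smooth function $c=c_{\rm lin}(\mu)$. Put $p_{\rm pl}=(0,c_{\rm lin}(\mu),\mu)$.

Since $d_\lambda=-\operatorname{tr}(M\operatorname{adj}A)\ne0$, the adjugate of $A$ is nonzero. So $\ker A$ is one-dimensional at every nearby zero of $d$. Choose a column of $\operatorname{adj}A$ that is nonzero at $(\nu_0,p_0)$, where it must be a multiple of $u_*$. Dividing this column by its value under $\ell$ gives a vector $U(z,p)$ with
$$
\ell U=1,\qquad AU=d\,b, \tag{4}
$$
where $U$ and the vector $b$ are smooth, and holomorphic in $z$. Put $u_0=U$ and $u_1=U_z$, evaluated at $(\nu_{\rm lin},p_{\rm pl})$. There (4) gives the Jordan chain relations $Au_0=0$ and $Au_1+A_zu_0=0$.

Fix a small $\varepsilon<|\nu_0|/4$ and set
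$$
S=\{|\operatorname{Re}z-\nu_0|\le2\varepsilon\},\qquad\Delta=\{|z-\nu_0|\le\varepsilon\}.
$$
We require that (H3) holds for $\varepsilon$ and $2\varepsilon$, and that (2) and (4) hold for $z$ near $\Delta$.

By (H3) and the index formula, $u_-$ is a hyperbolic equilibrium of (1), and $d(\cdot,p_0)$ has exactly two zeros in $S$, counted with multiplicity. The polynomials $d_\pm$ have the constant leading coefficient $\det P_{2m}$, so their zeros move continuously. Hence $d(\cdot,p)$ has exactly two zeros $\nu_1,\nu_2$ in $S$, both close to $\nu_0$. We call them *the roots*. For any front and $|s-\nu_0|\le\varepsilon$, the operator $B-\lambda M:H^{2m}_s\to L^2_s$ is Fredholm exactly when no root lies on $\operatorname{Re}z=s$, and then
$$
\operatorname{ind}(B-\lambda M)=1-\#\{j:\operatorname{Re}\nu_j>s\}. \tag{5}
$$

### Step 2. Fronts and candidate eigenfunctions for all parameters

Let $X=H^{2m}_{\nu_0+\varepsilon}$, $Y=L^2_{\nu_0+\varepsilon}$ and $\varphi(w)=\int w\cdot q_0'\,dx$. By (H3), $B_0:X\to Y$ is onto, with kernel spanned by $q_0'$. So $(B_0,\varphi):X\to Y\times\mathbb R$ is an isomorphism.

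For $q=q_0+w$, the left side of (1) is a smooth map of $(w,c,\mu)\in X\times\mathbb R^2$ into $Y$. For the linear terms this holds because $q_0'\in X$. For the nonlinear term it holds because $X\subset Y\cap L^\infty$ and each $\partial^j_\mu f$ vanishes at $0$ and $u_-$, so that
$$
|\partial_\mu^jf(q;\mu)|\le C\big(\min(|q_0|,|q_0-u_-|)+|w|\big)\in Y .
$$

The implicit function theorem gives a front $q=q_0+w(c,\mu)$ for **every** $(c,\mu)$ near $(c_0,0)$, with $w$ smooth, $\varphi(w)=0$ and $w(c_0,0)=0$. By Sobolev embedding and (1), it is continuous in $(c,\mu)$ in $C^{2m}_{\rm loc}$. Since $u_-$ is hyperbolic, the unstable manifold theorem gives $q=u_-+O(e^{\delta x})$ at $-\infty$.

Let $B$ be the linearization at this front. After complexification, $(B-\lambda M,\varphi)$ is still an isomorphism. So the kernel of $B-\lambda M$ in $X$ is spanned by the unique solution $v$ of
$$
(B-\lambda M)v=0,\qquad\varphi(v)=\varphi(q')\neq0 .
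$$
This solution is $C^1$ in $p$ and real for real $p$. Differentiating (1) shows that $Bq'=0$ and $q'\in X$. Therefore
$$
v=q'\quad\text{when }\lambda=0. \tag{6}
$$

### Step 3. The Laplace transform and its zero

Put $N(u;\mu)=f(u;\mu)-f_u(0;\mu)u$ and $\rho(x)=\min(1,e^{(\nu_0+\varepsilon)x})$. The equation $A(\partial_x,p)y=g$ holds for
$$
(y,g)=\big(v,\,-N_u(q;\mu)v\big),\qquad\text{and, if }\lambda=0,\text{ for}\qquad(y,g)=\big(q,\,-N(q;\mu)\big).
$$
In both cases $y=O(\rho)$ and $g=O(\rho^2)$. The same bounds hold for parameter derivatives, of first order for the first pair and up to order $r$ for the second. This is because $N$ and its $\mu$-derivatives vanish to second order at $u=0$.

Let $\hat y(z)=\int_{\mathbb R}e^{-zx}y(x)\,dx$. This converges for $\nu_0+\varepsilon<\operatorname{Re}z<0$, and there $A\hat y=\hat g$. The transform $\hat g$ is holomorphic in the wider strip $2(\nu_0+\varepsilon)<\operatorname{Re}z<0$, which contains $S$. Thus $\hat y=A^{-1}\hat g$ extends meromorphically to $S$. Define
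$$
h(z,p)=z^{-1}\,d(z,p)\;\ell\hat v(z).
$$
Since $d\,\hat y=(\operatorname{adj}A)\hat g$, the function $h$ is $C^1$, holomorphic in $z$, and real for real arguments. For $\lambda=0$, (6) gives $\hat v=z\hat q$. So in that case $h=d\;\ell\hat q$, and $h$ is smooth.

**Lemma 1.** *For $x\ge0$, uniformly in $p$,*
$$
v(x)=\frac1{2\pi i}\oint_{\partial\Delta}z\,e^{zx}\,U\,\frac hd\,dz+O(e^{(\nu_0-2\varepsilon)x}).
$$
*For $\lambda=0$, the same formula without the factor $z$ holds for $q(x)$.*

*Proof.* On $S$, the function $\hat g$ is bounded, and $A^{-1}=O(|z|^{-2m})$ for large $|z|$. So we may apply Fourier inversion on $\operatorname{Re}z=\nu_0+2\varepsilon$ and shift the contour to $\operatorname{Re}z=\nu_0-2\varepsilon$. This gives
$$
y(x)=\frac1{2\pi i}\oint_{\partial\Delta}e^{zx}\hat y(z)\,dz+O(e^{(\nu_0-2\varepsilon)x}).
$$
It remains to show that $\psi=\hat y-U\,\ell\hat y$ has no pole at a root. By (4), $\ell\psi=0$, and $A\psi=\hat g-b\,(d\,\ell\hat y)$ is holomorphic. The leading Laurent coefficient at a pole would therefore lie in $\ker A\cap\ker\ell$. This space is zero, because $\ker A$ is spanned by $U$. ∎

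By (H2), the transform of $q_0-u_*e^{\nu_0x}\mathbf 1_{x>0}$ is holomorphic near $\nu_0$. Hence
$$
\frac{h(z,p_0)}{d(z,p_0)}=\ell\hat q_0(z)=\frac1{z-\nu_0}+\text{holomorphic}. \tag{7}
$$
As $d(\cdot,p_0)$ has a double zero at $\nu_0$, the function $h(\cdot,p_0)$ has a **simple zero** there. By the implicit function theorem, $h(\cdot,p)$ has a unique zero $\zeta(p)$ near $\nu_0$. It is $C^1$ in $p$, real for real $p$, and smooth on $\{\lambda=0\}$. Put
$$
\theta(p)=\zeta(p)-\nu_{\rm dr}(c,\mu),\qquad\text{so that }\theta(p_0)=0 .
$$
By (2), $\zeta(p)$ is one of the roots exactly when
$$
\boxed{\ \lambda-\lambda_{\rm dr}(c,\mu)=\kappa(\zeta(p),c,\mu)\,\theta(p)^2\ } \tag{8}
$$

The right side has zero derivative at $p_0$. So, using (3), the implicit function theorem solves (8) in two ways.

- Given $(c,\mu)$, there is a unique small solution $\lambda=\lambda_*(c,\mu)$. It is $C^1$. It is real, since (8) can also be solved over $\mathbb R$.
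- Given $\mu$ and $\lambda=0$, there is a unique solution $c=c_{\rm ps}(\mu)$ near $c_0$. It is smooth, and $\lambda_*(c_{\rm ps}(\mu),\mu)=0$.

### Step 4. The two branches: proof of (a), (b) and (e)

Let $q_{\rm pl}$ and $q_{\rm ps}$ be the fronts of Step 2 with speeds $c_{\rm lin}(\mu)$ and $c_{\rm ps}(\mu)$. For (a), it remains to compute their tails.

*The pushed tail.* At $p_{\rm ps}=(0,c_{\rm ps}(\mu),\mu)$, the zero $\zeta$ cancels one root. So the only singularity of $h/d$ in $\Delta$ is at most a simple pole at the remaining root, which we call $\nu_{\rm ps}$. Let $a$ be its residue. Then
$$
a=\frac1{2\pi i}\oint_{\partial\Delta}\frac hd\,dz,\qquad a\,\nu_{\rm ps}=\frac1{2\pi i}\oint_{\partial\Delta}z\,\frac hd\,dz ,
$$
and $a(0)=1$ by (7). Hence $a$ and $\nu_{\rm ps}$ are real and smooth. Lemma 1 gives the tail in (a), with $u_{\rm ps}=U(\nu_{\rm ps},p_{\rm ps})$.

*The pulled tail.* At $p_{\rm pl}$ both roots equal $\nu_{\rm lin}$. Define $\alpha$ and $\beta$ by
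$$
(z-\nu_{\rm lin})^2\,\frac hd=\alpha+\beta\,(z-\nu_{\rm lin})+O\big((z-\nu_{\rm lin})^2\big). \tag{9}
$$
By Cauchy's formula on $\partial\Delta$, they are real and smooth, and the remainder is uniform in $\mu$. By (7), $\alpha(0)=0$ and $\beta(0)=1$. The residue of $e^{zx}Uh/d$ at $\nu_{\rm lin}$ is $[\alpha(u_0x+u_1)+\beta u_0]e^{\nu_{\rm lin}x}$. With Lemma 1, this proves (a).

*The speed.* The left side of (9) vanishes at $z=\zeta(p_{\rm pl})$. Hence $0=\alpha+\beta\theta+O(\theta^2)$ with $\theta=\theta(p_{\rm pl})=O(\mu)$. That is,
$$
\theta(p_{\rm pl})=-(1+O(\mu))\,\alpha(\mu). \tag{10}
$$

Put $\lambda(\mu)=\lambda_*(c_{\rm lin}(\mu),\mu)$ and $p_{\rm ev}=(\lambda(\mu),c_{\rm lin}(\mu),\mu)$. Both $p_{\rm ev}$ and $p_{\rm ps}$ solve (8), and both are $p_0+O(\mu)$. So (8) and (3) give
$$
\begin{aligned}
\lambda(\mu)&=(D+O(\mu))\,\theta(p_{\rm ev})^2,\\
(|\nu_0|+O(\mu))\,(c_{\rm ps}-c_{\rm lin})=-\lambda_{\rm dr}(c_{\rm ps},\mu)&=(D+O(\mu))\,\theta(p_{\rm ps})^2 .
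\end{aligned} \tag{11}
$$
In particular, $|p-p_{\rm pl}|=O(\theta(p)^2)$ for $p\in\{p_{\rm ev},p_{\rm ps}\}$. Since $\theta$ is Lipschitz,
$$
\theta(p_{\rm pl})=\theta(p)+O(\theta(p)^2)=(1+O(\mu))\,\theta(p).
$$
Combining this with (10), we obtain
$$
\theta(p)=-(1+O(\mu))\,\alpha(\mu)\qquad\text{for }p\in\{p_{\rm ev},p_{\rm ps}\}. \tag{12}
$$
Inserting (12) into (11) proves (b).

*Monotonicity.* Lemma 1 for $v=q_{\rm pl}'$ gives, uniformly in $\mu$,
$$
e^{-\nu_{\rm lin}x}\,\ell q_{\rm pl}'(x)=\nu_{\rm lin}\alpha x+(\alpha+\nu_{\rm lin}\beta)+O(e^{-\varepsilon x}).
$$
The bracket is $\nu_0+O(\mu)$. Choose $x_0>0$ so that the error term is smaller than $|\nu_0|/2$ on $[x_0,\infty)$. For small $\mu$, the right side is negative at $x_0$. It stays negative on $[x_0,\infty)$ if $\alpha\ge0$, and it eventually becomes positive if $\alpha<0$. This proves (e).

### Step 5. The spectrum: proof of (c) and (d)

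**Lemma 2.** *For every front of Step 2,*
$$
\lambda_{\rm dr}\in\Sigma^{\rm ess}\subset\{\operatorname{Re}\lambda\le\lambda_{\rm dr}\},\qquad
\Sigma^{\rm pt}=\begin{cases}\{\lambda_*\}&\text{if }\theta(\lambda_*,c,\mu)>0,\\ \emptyset&\text{otherwise.}\end{cases}
$$

*Proof.* Let $s=\nu_{\rm dr}$. By (5), $\lambda\notin\Sigma^{\rm ess}$ exactly when the roots can be numbered so that
$$
\operatorname{Re}\nu_1<s<\operatorname{Re}\nu_2. \tag{13}
$$
This fails for $\lambda=\lambda_{\rm dr}$, where both roots equal $s$.

Suppose $\operatorname{Re}\lambda>\lambda_{\rm dr}$. The roots are then distinct, since a double root occurs only at $\lambda_{\rm dr}$. The map $z\mapsto(z-s)\sqrt\kappa$ has derivative close to $\sqrt D$, so it is injective near $\nu_0$. Hence, by (2), the roots satisfy
$$
\nu_j-s=\pm\frac{\sqrt{\lambda-\lambda_{\rm dr}}}{\sqrt{\kappa(\nu_j,c,\mu)}},
$$
one with each sign. Both principal square roots have argument in $(-\pi/4,\pi/4)$, so their quotient has positive real part. Thus (13) holds. This proves the claim about $\Sigma^{\rm ess}$.

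Now let $\lambda$ satisfy (13). Since $H^{2m}_s\subset X$, we have $\lambda\in\Sigma^{\rm pt}$ exactly when $v\in H^{2m}_s$. This is equivalent to $v\in L^2_s$. Indeed, $A(\partial_x+s,p)(e^{-sx}v)=e^{-sx}g\in L^2$, so by Plancherel's theorem $e^{-sx}v\in L^2$ implies $e^{-sx}v\in H^{2m}$. By Lemma 1,
$$
v(x)=\sum_{j=1,2}\frac{\nu_j\,h(\nu_j,p)}{d_z(\nu_j,p)}\,U(\nu_j,p)\,e^{\nu_jx}+O(e^{(\nu_0-2\varepsilon)x}).
$$
So $\lambda\in\Sigma^{\rm pt}$ exactly when $h(\nu_2,p)=0$, that is, when $\zeta(p)=\nu_2$. This forces $\lambda=\lambda_*$ and $\theta(p)>0$.

Conversely, suppose $\theta(\lambda_*,c,\mu)>0$. Then $\lambda_*>\lambda_{\rm dr}$ by (8), so (13) holds at $\lambda_*$. The root $\zeta$ lies to the right of $s$, so it is $\nu_2$. Hence $\lambda_*\in\Sigma^{\rm pt}$. ∎

For $q_{\rm pl}$ we have $\lambda_{\rm dr}=0$ and $\lambda_*=\lambda(\mu)$. For $q_{\rm ps}$ we have $\lambda_*=0$, and $\lambda_{\rm dr}$ is given by (11). In both cases (12) gives $\theta(\lambda_*,c,\mu)=-(1+O(\mu))\alpha(\mu)$. Lemma 2 and (11) now yield (c) and (d). The theorem is proved. ∎

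## 4. Two remarks on the statement in [2]

**Remark 1 (notation).** In [2] the pushed tail is written using an auxiliary variable $\sigma$ with $c=c_{\rm lin}+\sigma^2$. It is recovered as follows. By (2) and $\Lambda_c=z$, a real $z$ near $\nu_0$ is a root at $\lambda=0$ exactly when
$$
c=c_{\rm lin}+\sigma^2,\qquad\text{where }\sigma=(\nu_{\rm lin}-z)\sqrt{\kappa(z,c_{\rm lin},\mu)/|z|}.
$$
The map $z\mapsto\sigma$ is a smooth local diffeomorphism. Its inverse is the function $\nu^{\rm ps}_-(\mu,\sigma)$ of [2], and for $u_-^{\rm ps}(\mu,\sigma)$ we take the corresponding value of $U$. The function $\sigma(\mu)$ is the value of $\sigma$ at $z=\nu_{\rm ps}(\mu)$.

A different smooth choice of Jordan chain with $u_0(0)=u_*$ multiplies $\alpha$ by $1+O(\mu)$ and changes $\beta$ by $O(\mu)$. This affects none of the conclusions.

**Remark 2 (regularity).** In [2], $f$ is called "smooth, of class $C^2$". Our assumption makes the dependence on $\mu$ explicit, because joint $C^2$ regularity in $(u,\mu)$ alone does not give the remainder $O(\mu^3)$. For example, take $u_t=u_{xx}+f$ with
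$$
f=G\,(2-G_u),\qquad G=u(1-u)\big(1+\mu+(u^2+\mu^2)^{3/4}\big).
$$
This $f$ is jointly $C^2$, since each non-polynomial term is a polynomial times a function that is homogeneous of degree at least $5/2$ and $C^\infty$ away from the origin. Put $k=\mu+|\mu|^{3/2}$. The solutions of $q'=-G(q;\mu)$ with values in $(0,1)$ are fronts with speed $2$ and pure exponential tails of rate $-(1+k)$. Since $c_{\rm lin}=2\sqrt{1-k^2}$, the speed correction on this branch is $\mu^2+2\mu|\mu|^{3/2}+O(\mu^3)$.
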